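\documentclass[showkeys,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\providecommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Comment on the R\'enyi-MaxEnt treatment: a Diophantine threshold for the uniqueness of the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entropy maximization, Tsallis/R\'enyi entropy, Thermodynamic limit, Diophantine approximation}
\pacs{05.20.-y, 05.70.-a, 89.70.Cf}

\begin{abstract}
Oikonomou and Bagci [Phys. Rev. E \textbf{96} (2017) 056101] questioned how the energy multiplier of the R\'enyi-MaxEnt treatment is fixed, and concluded that the R\'enyi and Tsallis entropies are usable in thermodynamics. We find the range of validity of this conclusion for orders $\alpha>1$ and finite-range classical spin systems away from phase transitions. It ends at $\alpha_c=\min\{2,1+1/(2\omega)\}$, where $\omega$ is the Diophantine exponent of the coupling ratios. For the Ising model $\alpha_c=3/2$ at almost every field, and $\alpha_c=1$ when field and exchange are commensurate. We first prove that below $\alpha_c$ the multiplier selects a single bulk state, which has the Boltzmann-Gibbs temperature and heat capacity. Second, we prove that uniqueness fails above $\alpha_c$. For $\alpha>1+1/(2\omega)$, each temperature has at least $N^{1-1/[2\omega(\alpha-1)]-o(1)}$ solutions for infinitely many sizes $N$. Finally, for commensurate couplings the multiplier has no thermodynamic limit, and the ordinary heat capacity returns only when $\alpha-1$ falls below an explicit multiple of $1/\ln N$.
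\end{abstract}

\maketitle

In Ref.~\cite{OB}, Oikonomou and Bagci show that the relation $S_\text{R}=\ln Z$ of Ref.~\cite{PRP} has the Tsallis counterpart $S_q=\ln_q Z_q$. They trace both relations to the factor $e^{\beta U}$ that separates $Z$ from the Boltzmann-Gibbs (BG) partition function as $\alpha\to1$. They also ask how the energy multiplier gets its value, and they conclude that both entropies can serve in thermodynamics. That conclusion needs more than the removal of a factor from $Z$. The MaxEnt distribution contains its own mean energy $U$, so one must know that a given multiplier selects one state and is the inverse temperature of that state. We determine when this is so for $\alpha>1$. For $\alpha<1$ uniqueness is automatic, because $S_\text{R}$ is strictly concave.

Agreement with the BG theory is known for the ideal gas \cite{Parvan} and at the level of entropy rates \cite{Bunte}. Ref.~\cite{Giudice} argues for it in spin chains from a Gaussian density of states. It finds that for $\alpha=2$ the multiplier tends to the BG inverse temperature, and it describes the oscillations seen for the classical Ising chain as a finite-size feature. On the other hand, multiple solutions have been reported for Ising models \cite{Lima,Jreissaty,Ignatyuk}, and Ref.~\cite{Jreissaty} shows that solutions at the lowest levels survive as $N\to\infty$. We know of no earlier criterion for uniqueness at finite energy density. Our tools are the conditioning argument of Ref.~\cite{DT} and the Diophantine control of characteristic functions familiar from limit theorems \cite{Breuillard,Bobkov}. The distinction between lattice and nonlattice spectra also enters the comparison of the ordinary ensembles \cite{Zhu}.

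We begin by putting the known MaxEnt solution \cite{Bashkirov,Parvan} in a convenient form. Let $H$ be a nonconstant energy function on a finite set, and let $m=\alpha/(\alpha-1)$, so that $S_\text{R}=-m\ln\|P\|_\alpha$. The equation to be solved at a given $\beta>0$ is
\begin{equation}\label{self}
P=\frac1Z\Big[1-\frac{\beta}{m}(H-U)\Big]_+^{m-1},\qquad U=\sum PH ,
\end{equation}
where $y_+=\max(y,0)$ and $\beta$ is the $-\lambda_1$ of Ref.~\cite{PRP}. The Tsallis distribution of Ref.~\cite{OB} obeys Eq.~(\ref{self}) with $q=\alpha$ and $\beta=q\beta_q$. So does the escort distribution of Ref.~\cite{TMP}, with $q=1/\alpha$ and $\beta$ the renormalized multiplier. All our statements about Eq.~(\ref{self}) therefore cover these two treatments as well.

For $x>\min H$ put $I_j(x)=\sum_{H<x}(x-H)^j$. H\"older's inequality gives $x-U\le\|P\|_\alpha I_m^{1/m}$ for every $P$ of mean energy $U$, with equality only for $P_x=(x-H)_+^{m-1}/I_{m-1}$. Hence $P_x$ is the unique entropy maximizer at its own energy, and it satisfies Eq.~(\ref{self}) with
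\begin{equation}\label{param}
\beta(x)=\frac{I_m'(x)}{I_m(x)},\qquad U(x)=x-\frac{m}{\beta(x)},\qquad S_\text{R}=\ln Z=\ln\frac{I_m}{(x-U)^m}.
\end{equation}
Conversely, a solution of Eq.~(\ref{self}) is $P_x$ with $x=U+m/\beta$. The solutions at $\beta=\beta_0$ are thus in one-to-one correspondence with the roots of $\beta(x)=\beta_0$. Differentiating between energy levels, we get $dS_\text{R}/dU=\beta$ and
\begin{equation}\label{der}
\beta'=m(m-1)\frac{I_{m-2}}{I_m}-\beta^2,\qquad
U'=(m-1)\Big(\frac{I_mI_{m-2}}{I_{m-1}^2}-1\Big),\qquad
C\equiv-\beta^2\frac{dU}{d\beta}=-\frac{\beta^2}{\beta'}-m .
\end{equation}
By the Cauchy-Schwarz inequality, $U'>0$ once two levels lie below $x$. The energy then fixes the multiplier without ambiguity. What is in doubt is the converse, and $\beta'>0$ means a negative heat capacity $C$.

Now let $H$ be a translation-invariant, finite-range Hamiltonian of $N=L^d$ spins on a torus, each spin taking finitely many values. The energy changes caused by altering one spin form a finite set $\mathcal D$, independent of $L$ for large $L$. The additive group generated by $\mathcal D$ has a basis $\gamma_1,\dots,\gamma_r$. We choose the energy unit so that $\gamma_1=1$, and the origin so that some configuration has zero energy. Then
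\begin{equation}\label{model}
H=\sum_{\nu=1}^r\gamma_\nu n_\nu
\end{equation}
with integer-valued $n_\nu$. Up to a constant, each $n_\nu$ is a sum of translates of a local function, as one sees by extending the $\nu$th coordinate $\mathbb Q$-linearly and applying it to each term of $H$. With $\|k\gamma\|=\max_\nu\mathrm{dist}(k\gamma_\nu,\mathbb Z)$, the Diophantine exponent is
\begin{equation}\label{omega}
\omega=\sup\{w:\ \|k\gamma\|<k^{-w}\ \text{for infinitely many integers } k\ge1\}.
\end{equation}
For commensurate couplings, $r=1$, it is infinite. For $r\ge2$, Dirichlet's theorem gives $\omega\ge1/(r-1)$. By Khintchine's theorem, almost every $(\gamma_2,\dots,\gamma_r)$ has $\omega=1/(r-1)$ and $\liminf_k k^\omega\|k\gamma\|=0$ \cite{Schmidt}.

Let $\av{\cdot}_b$ be the BG average at inverse temperature $b$, with partition function $Z_\text{BG}(b)$, energy variance $v$ and heat capacity $C_\text{BG}=b^2v$. Our only further assumption is that, locally uniformly for $b$ in an open interval $\mathcal T\subset(0,\infty)$, \textit{the variances of the $n_\nu$ and the third cumulant of $H$ are $O(N)$}. This follows from analyticity of the free energy in the couplings, uniformly in $N$. It therefore holds at all temperatures for $d=1$, by the transfer matrix, and at high temperature for every $d$, by the cluster expansion \cite{Ruelle}.

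A \textit{window} is an interval $\av{H}_{b_2}\le x\le\av{H}_{b_1}$ with fixed $b_1<b_2$ in $\mathcal T$. Windows exclude the frozen solutions at the bottom of the spectrum. We call $\alpha$ \textit{admissible} if, on every window, $\beta(x)$ is strictly decreasing for all large $N$. The maximal entropy is then strictly concave in $U$ there, and each $\beta_0$ has at most one solution in the window. Our main result is that admissibility ends at
\begin{equation}\label{ac}
\alpha_c=\min\Big\{2,\ 1+\frac1{2\omega}\Big\},
\end{equation}
in the following precise sense.

\smallskip
\noindent(A) \textit{If $1<\alpha<1+1/(2\omega)$ and $\alpha\le2$, then $\alpha$ is admissible. Uniformly on each window, with $b$ defined by $\av H_b=x$, one has $\beta=b+o(N^{-1/2})$, $U=\av H_b+O(1)$ and $C/C_\text{BG}\to1$.}

\smallskip
\noindent(B) \textit{If $\alpha>1+1/(2\omega)$, then for every $\beta_0\in\mathcal T$ and every $\kappa<1-1/[2\omega(\alpha-1)]$ there are infinitely many $N$ for which Eq.~(\ref{self}) has at least $N^\kappa$ solutions at $\beta=\beta_0$, with energies $\av H_{\beta_0}+o(N)$.}

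\smallskip
\noindent(C) \textit{No $\alpha>2$ is admissible. Neither is $\alpha=1+1/(2\omega)$, if $\omega<\infty$ and $\liminf_k k^\omega\|k\gamma\|=0$.}
\smallskip

For almost all couplings this is a complete classification. The admissible orders are $1<\alpha<3/2$ for $r=2$, $1<\alpha<2$ for $r=3$, and $1<\alpha\le2$ for $r\ge4$. For $r=1$ there are none. For example, in the Ising model with exchange $J\neq0$ and field $h$, the group is generated by $4J$ and $2h$. Thus $\alpha_c=1$ if $h/J$ is rational, and $\alpha_c=1+1/[2(\mu-1)]$ if $h/J$ has irrationality exponent $\mu$. The value $3/2$ holds for almost every field and, by Roth's theorem \cite{Schmidt}, for every algebraic irrational $h/J$.

All three statements come from one representation. For any $b>0$, the function
\begin{equation}\label{f}
f(x)=\frac{b^{m+1}}{\Gamma(m+1)}\av{(x-H)_+^m e^{-b(x-H)}}_b=\frac{b^{m+1}e^{-bx}I_m(x)}{\Gamma(m+1)Z_\text{BG}(b)}
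\end{equation}
is the density of the sum of the BG energy and an independent gamma variable. Its characteristic function is $\hat f(\tau)=\chi(\tau)(1-i\tau/b)^{-m-1}$, where $\chi(\tau)=\av{e^{i\tau H}}_b$. With derivatives taken at fixed $b$, Eq.~(\ref{param}) becomes
\begin{equation}\label{bf}
\beta(x)=b+\frac{f'}{f},\qquad \beta'(x)=\frac{f''}{f}-\Big(\frac{f'}{f}\Big)^2 .
\end{equation}
From here on, $c$ denotes positive constants, and estimates are uniform in $x$ and for $b$ in compact subsets of $\mathcal T$.

To bound $\chi$, choose $M\ge cN$ cubes of fixed size, each containing a site and all spins that interact with it, such that no term of $H$ meets two cubes. Given the spins outside, the cubes are independent, and every configuration of a cube has probability at least some $p>0$. For each $\Delta\in\mathcal D$, two configurations of a cube differ in energy by $\Delta$. The conditional characteristic function of a cube thus has squared modulus at most $1-2p^2(1-\cos\tau\Delta)$, whence $|\chi(\tau)|\le\exp[-Mp^2(1-\cos\tau\Delta)]$. Each $\gamma_\nu$ is an integer combination of the $\Delta$'s, so $|\chi(\tau)|\le e^{-cND^2}$ with $D=\max_\nu\mathrm{dist}(\tau\gamma_\nu/2\pi,\mathbb Z)$. Write $\tau=2\pi k+s$ with $k\in\mathbb Z$ and $|s|\le\pi$. Then $D\ge|s|/2\pi$ because $\gamma_1=1$, and $\|k\gamma\|\le D+O(|s|)$. Consequently
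\begin{equation}\label{chi}
|\chi(2\pi k+s)|\le\exp\big[-cN\big(s^2+\|k\gamma\|^2\big)\big].
\end{equation}
Letting $s\to0$ at $k=0$ gives $v\ge cN$, so $v\asymp N$. The bound on the third cumulant gives $\ln\av{e^{t(H-\av H_b)/\sqrt v}}_b=t^2/2+O(N^{-1/2})$ for bounded real $t$. Hence $H$ obeys the central limit theorem.

For $j<m$, Fourier inversion gives $f^{(j)}=\sum_{k\in\mathbb Z}f_k^{(j)}$, with the blocks
\begin{equation}
f_k(x)=\frac1{2\pi}\int_{|\tau-2\pi k|\le\pi}\hat f(\tau)\,e^{-i\tau x}\,d\tau .
\end{equation}
Let $z=(x-\av H_b)/\sqrt v$, and let $\varphi$ be the standard normal density. For $j=0,1,2$ we have
\begin{eqnarray}
f_0^{(j)}&=&v^{-(j+1)/2}\big[\varphi^{(j)}(z)+o(1)\big],\label{e1}\\
f_k^{(j)}&=&O\big(N^{-1/2}|k|^{j-m-1}e^{-cN\|k\gamma\|^2}\big)\qquad(k\ne0),\label{e2}\\
f_k^{(j)}&=&\frac{(-2\pi ik)^j\,e^{i\theta_k-2\pi ikx}}{(1-2\pi ik/b)^{m+1}\sqrt v}\big[\varphi(z)+o(1)\big]\qquad(k\neq0,\ N\|k\gamma\|^2\to0),\label{e3}
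\end{eqnarray}
where $\theta_k$ is real and $k$ may depend on $N$. Eq.~(\ref{e2}) is immediate from Eq.~(\ref{chi}). Eq.~(\ref{e1}) follows from the central limit theorem by dominated convergence in $t=s\sqrt v$, the majorant being supplied by Eq.~(\ref{chi}). For Eq.~(\ref{e3}), let $\eta_\nu$ be $k\gamma_\nu$ minus the nearest integer, and put $\theta_k=2\pi\sum_\nu\eta_\nu\av{n_\nu}_b$. Since $e^{2\pi ikH}=\exp(2\pi i\sum_\nu\eta_\nu n_\nu)$, the variance bound gives $\av{|e^{2\pi ikH}-e^{i\theta_k}|}_b=O(\sqrt N\|k\gamma\|)$. Thus $\chi(2\pi k+s)=e^{i\theta_k}\chi(s)+o(1)$ uniformly in $s$, and dominated convergence applies again. The three estimates remain true if the integrand is multiplied by a bounded factor that tends uniformly to $1$ for $s=O(N^{-1/2})$.

The first issue is uniqueness below the threshold. For $p>1$ and $\omega<w<\infty$ we claim that
\begin{equation}\label{sigma}
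\Sigma_p\equiv\sum_{k\ge1}k^{-p}e^{-cN\|k\gamma\|^2}=O\big(N^{-p/(2w)}\big).
\end{equation}
Take $\omega<w_1<w$, so that $\|k\gamma\|\ge c_1k^{-w_1}$ for all $k\ge1$, and set $Q=N^{1/(2w)}$. By the triangle inequality, the integers $k\ge0$ with $\|k\gamma\|<c_1Q^{-w_1}/2$ are more than $Q$ apart. The positive ones among them contribute at most $\zeta(p)Q^{-p}$. The remaining terms contribute at most $\zeta(p)\exp(-cN^{1-w_1/w})$, which proves the claim.

The condition $\alpha<1+1/(2\omega)$ reads $m-1>2\omega$. If also $\alpha<2$, then $m>2$, and $\Sigma_{m+1}\le\Sigma_m\le\Sigma_{m-1}=o(1/N)$. Choose $b$ so that $z=0$. Eqs.~(\ref{bf}), (\ref{e1}) and (\ref{e2}) then give
\begin{equation}\label{sub}
\beta(x)=b+o(N^{-1/2}),\qquad\beta'(x)=-\frac{1+o(1)}{v}.
\end{equation}
Together with Eqs.~(\ref{param}) and (\ref{der}), this proves (A) for $\alpha<2$.

For $\alpha=2$ we have $m=2$ and $\omega<1/2$, and only $f''$ needs a new estimate. By Eq.~(\ref{f}), $f''$ is a nondecreasing step function plus a function with a bounded Lipschitz constant. Both one-sided values of $f''$ therefore satisfy
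\begin{equation}
\frac{f'(x)-f'(x-\eta)}{\eta}-O(\eta)\le f''(x)\le\frac{f'(x+\eta)-f'(x)}{\eta}+O(\eta).
\end{equation}
Take $\eta=N^{-2}$. Relative to $f''$, each quotient carries a Fourier factor that tends to $1$ on the block $k=0$ and is $O(|\eta\tau|^{-\epsilon})$ for any $0<\epsilon<1$. The other blocks thus contribute $O(N^{-1/2+2\epsilon}\Sigma_{1+\epsilon})$. By Eq.~(\ref{sigma}) with $w<1/2$, this is $o(N^{-3/2})$ for small $\epsilon$. So Eq.~(\ref{sub}) holds again, and (A) is proved.

The second issue is the number of solutions above the threshold. Here a single resonant block $k$ makes $\beta(x)$ oscillate with amplitude $k^{-m}$, against a background slope of order $1/N$. Let $m-1<2\omega$, and fix $\beta_0\in\mathcal T$ and a finite $w$ with $0<w<\omega$. There is a sequence $k\to\infty$ with $k^w\|k\gamma\|\to0$. For each such $k$ choose a size $N\asymp k^{2w}$, so that Eq.~(\ref{e3}) applies. Put $B=1$ if $\omega=\infty$, and $B=N^{1/(2w')}$ with some $w'>\omega$ otherwise. Let $\rho\ge0$ be an even Schwartz function of unit mass whose Fourier transform $\hat\rho$ is supported in $[-\pi,\pi]$. For $|b-\beta_0|\le\epsilon k^{-m}$, with $\epsilon>0$ a small constant, define
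\begin{equation}\label{A}
F=f'+(b-\beta_0)f,\qquad A_l(x)=\int F(x+y)\,B\rho(By)\,e^{2\pi ily}\,dy\qquad(l=0,k).
\end{equation}
By Eq.~(\ref{bf}), $F$ has the sign of $\beta(x)-\beta_0$.

Since $f=O(N^{-1/2})$, the second term of $F$ contributes $O(\epsilon k^{-m}N^{-1/2})$ to $A_l$. In the first term, the Fourier integrand acquires the factor $\hat\rho((\tau-2\pi l)/B)$. If $B=1$, only the block $l$ remains. Otherwise the blocks $l+j$ with $0<|j|\le B$ may also appear. For these, $\|j\gamma\|\ge cB^{-w_1}$ with $\omega<w_1<w'$, whereas $\|k\gamma\|=o(N^{-1/2})$. Hence $N\|(l+j)\gamma\|^2\ge cN^{1-w_1/w'}$, and by Eq.~(\ref{e2}) their total is smaller than any power of $1/N$. Eq.~(\ref{e3}) now yields
\begin{equation}\label{Ak}
|A_k(x)|\ge c_2k^{-m}N^{-1/2}\qquad\text{for }|z|\le1,
\end{equation}
with $c_2>0$ independent of the small $\epsilon$. By Eq.~(\ref{e1}), the central block of $f'$ contributes to $A_0$ a real function $v^{-1}[\varphi'(z)+o(1)]$ whose derivative is $O(N^{-3/2})$. This function vanishes at a point $x_b$ with $z=o(1)$. For small $\epsilon$ it follows that
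\begin{equation}\label{A0}
|A_0(x)|\le\tfrac12c_2k^{-m}N^{-1/2}\quad\text{on}\quad X_b=\big\{x:\ |x-x_b|\le\min(\epsilon Nk^{-m},\sqrt v/2)\big\}.
\end{equation}

The integral of $F(x+y)$ against the nonnegative weight $B\rho(By)[1+\cos(2\pi ky+\theta)]$ equals $A_0+\mathrm{Re}(e^{i\theta}A_k)$. For $x\in X_b$, Eqs.~(\ref{Ak}) and (\ref{A0}) show that suitable choices of $\theta$ give it either sign, with modulus at least $c_2k^{-m}N^{-1/2}/2$. Since $F$ is uniformly bounded, the region $|y|\ge N^\delta/B$ contributes less than any power of $1/N$, for any small fixed $\delta>0$. Therefore $F$ changes sign within a distance $N^\delta/B$ of every point of $X_b$.

Now let $b$ run over the points of $|b-\beta_0|\le\epsilon k^{-m}$ that lie on a grid through $\beta_0$, with spacing a large multiple of $N^{-1/2}$. Because $d\av H_b/db=-v$, the intervals $X_b$ are disjoint. Their total length is at least $cNk^{-m}$: a single interval suffices if $Nk^{-m}\le\sqrt N$, and otherwise there are at least $c\sqrt Nk^{-m}$ intervals, each of length at least $c\sqrt N$. Cutting them into pieces of length $2N^\delta/B$, we find at least $cN^{1-\delta}k^{-m}B$ roots of $\beta(x)=\beta_0$, provided this number diverges. All of them lie within $o(N)$ of $\av H_{\beta_0}$. As $w,w'\to\omega$ and $\delta\to0$, the exponent of $N$ in this count tends to $1-(m-1)/(2\omega)>0$. Since $m-1=1/(\alpha-1)$, this proves (B).

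The third issue concerns the remaining orders. If $\alpha>2$, then $m<2$, and $I_{m-2}\to\infty$ as $x$ decreases to an energy level. By Eq.~(\ref{der}), $\beta'>0$ just above every excited level. Gaps between levels are at most $\max\mathcal D$, so every window contains levels for large $N$, and $\alpha$ is not admissible.

Next let $m=2\omega+1\ge2$, and suppose that $\xi_k=k^\omega\|k\gamma\|\to0$ along a sequence. Choose $N\asymp k^{2\omega}/\xi_k$, so that $N\|k\gamma\|^2\to0$, and fix $b$. Use Eq.~(\ref{A}) with $F=f''$, which is uniformly bounded, and with $B=1$ and $x=\av H_b$. Eqs.~(\ref{e1}) and (\ref{e3}) give $A_0=O(N^{-3/2})$ and $|A_k|\ge ck^{1-m}N^{-1/2}\ge cN^{-3/2}/\xi_k$. The same nonnegative weight shows that $f''\ge cN^{-3/2}/\xi_k$ at some point within $N^{1/4}$ of $\av H_b$. At that point $f\asymp N^{-1/2}$ and $f'=O(1/N)$, by Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{sigma}). Hence $\beta'>0$ for large $N$ along the sequence, which completes the proof of (C).

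The fourth issue is whether the multiplier converges to the temperature at all. For $r\ge2$ it does so for every $\alpha>1$, since $\Sigma_m\to0$ by dominated convergence. For $r=1$, Eq.~(\ref{e3}) holds for every $k\ne0$ with $\theta_k=0$, and Eq.~(\ref{e2}) allows us to sum the blocks. For $j=0,1$, Poisson summation gives
\begin{equation}\label{theta}
f^{(j)}=\frac{\varphi(z)\Theta^{(j)}(x)+o(1)}{\sqrt v},\qquad
\Theta(x)=\sum_{k\in\mathbb Z}\frac{e^{-2\pi ikx}}{(1-2\pi ik/b)^{m+1}}=\frac{b^{m+1}}{\Gamma(m+1)}\sum_{n\in\mathbb Z}(x-n)_+^me^{-b(x-n)}.
\end{equation}
Taking $\av H_b=x$ and writing $y$ for the fractional part of $x$, we obtain
\begin{equation}\label{osc}
\beta(x)=b+\frac{\Theta'}{\Theta}+o(1)=m\,\frac{\sum_{n\ge0}(n+y)^{m-1}e^{-bn}}{\sum_{n\ge0}(n+y)^{m}e^{-bn}}+o(1).
\end{equation}
The function $\Theta$ is positive, periodic and nonconstant, so $\Theta'/\Theta$ takes both signs. Thus $\beta$ sweeps an interval $[\beta_-(b),\beta_+(b)]$, with $b$ in its interior, each time $x$ advances by one level spacing. This interval does not shrink as $N\to\infty$. By continuity, $\beta_-(b)<\beta_0<\beta_+(b)$ for all $b$ in a neighbourhood of $\beta_0$. Every unit interval of $x$ in a corresponding window then contains a root. For all large $N$ there are therefore at least $cN$ solutions, spread over a macroscopic range of energies.

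For $\alpha=2$ the interval is explicit. The right side of Eq.~(\ref{osc}) becomes $2u/(u^2+\sigma^2)$, with $u=y+1/(e^b-1)$ and $\sigma^{-1}=2\sinh(b/2)$. Its maximum is at $u=\sigma$, and its minimum is at $y=0$ and $y=1$. In units of the level spacing,
\begin{equation}
\beta_-(b)=2\tanh(b/2),\qquad\beta_+(b)=2\sinh(b/2).
\end{equation}
So the convergence of the multiplier proposed in Ref.~\cite{Giudice} fails, at prescribed energy, for the classical Ising chain with commensurate couplings.

The solution of lowest free energy nevertheless keeps the BG energy density. To see this, remove the factor identified in Ref.~\cite{OB}. Eqs.~(\ref{param}) and (\ref{f}) with $b=\beta$ give, for any solution,
\begin{equation}
e^{S_\text{R}-\beta U}=Ze^{-\beta U}=Z_\text{BG}(\beta)\,\Gamma(m+1)\Big(\frac em\Big)^m\frac{f(x)}{\beta}.
\end{equation}
The lowest free energy thus belongs to the absolute maximum of $f$. This lies at $z=o(1)$, by Eq.~(\ref{theta}) for $r=1$ and by Eqs.~(\ref{e1}) and (\ref{e2}) for $r\ge2$. The other solutions are not spurious, however, since each is the global entropy maximizer at its own energy.

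We close with the limit $\alpha\to1$, which Ref.~\cite{OB} takes for a fixed system. Let $r=1$ and $(\alpha-1)\ln N\to\lambda\in(0,\infty)$, so that $m\sim\lambda^{-1}\ln N$. Within a block, $(1-i\tau/b)^{-m-1}$ differs from its central value by a factor $e^{O(m|s|)}$. This factor tends to $1$ for $s=O(N^{-1/2})$, and it is absorbed by the Gaussian in Eq.~(\ref{chi}) because $m^2/N\to0$. Hence Eqs.~(\ref{e1}) and (\ref{e3}) still hold, and so does Eq.~(\ref{e2}) with $|1-2\pi ik/b|^{-m-1}$ in place of $|k|^{-m-1}$. As $m\to\infty$, the blocks $|k|\ge2$ are negligible compared with $k=\pm1$. For $|x-\av H_b|\le1$, Eq.~(\ref{bf}) then gives $\beta=b+o(1)$ and
\begin{equation}
\beta'(x)=-\frac{1+o(1)}{v}-8\pi^2\Big(1+\frac{4\pi^2}{b^2}\Big)^{-(m+1)/2}\big[\cos(2\pi x-\theta)+o(1)\big],
\end{equation}
with $\theta=(m+1)\arctan(2\pi/b)$. The two terms exchange dominance at
\begin{equation}
\lambda_c=\frac12\ln\Big(1+\frac{4\pi^2}{b^2}\Big).
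\end{equation}
For $\lambda<\lambda_c$ we get $C/C_\text{BG}\to1$. For $\lambda>\lambda_c$ the heat capacity is negative somewhere in each level spacing of this range. The limits $\alpha\to1$ and $N\to\infty$ thus fail to commute for the heat capacity, although they commute for the ideal gas \cite{Parvan}.

Two points remain open: the single order $\alpha=1+1/(2\omega)\le2$ for the exceptional couplings with $\liminf_kk^\omega\|k\gamma\|>0$, and an upper bound to match the count in (B). Neither affects Eq.~(\ref{ac}). For the spin systems considered here, the R\'enyi treatment and its Tsallis counterparts give a single-valued bulk thermodynamics for $1<\alpha<\alpha_c$ and fail to do so for $\alpha>\alpha_c$, however the partition function is normalized.

\end{document}
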